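# A sharp threshold and a lattice of Peregrine rogue waves for the damped and AC-driven NLS equation with plane wave initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped and AC-driven nonlinear Schrödinger (NLS) equation with a plane wave initial condition, for weak damping $\gamma$ and weak forcing $\Gamma$. We prove that extreme events have a sharp threshold $\gamma\log(1/\Gamma)=S_c$, with $S_c$ explicit. On one side of it, the solution follows the decaying plane wave for all time. On the other, it forms an Akhmediev breather with exactly $K$ peaks, where $K$ is the initial wave number. We compute their time, positions and height, for any number of unstable modes. In a long-wave limit we also determine the subsequent events. They are Peregrine rogue waves located at the zeros of an explicit entire function. When the scaling parameter is large, they form rows of $K,2K,3K,\dots$ peaks.

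**Simulations show that a periodically driven plane wave breaks into triangular arrays of rogue waves. We prove that such arrays form in the non-integrable model, locate their peaks, and find how much damping prevents them.**

## I. Introduction

Rogue waves are commonly attributed to modulation instability (MI). Their standard models are the Akhmediev and Peregrine solutions of the integrable NLS equation [2,3]. It is hard to prove that a solution of a non-integrable model passes through these waveforms, because MI also amplifies every error of approximation. We consider this question for

$$iu_t+\tfrac12u_{xx}+|u|^2u=-i\gamma u+\Gamma e^{i\Omega t},\qquad u(x,0)=e^{-ikx},\qquad k=\frac{K\pi}{L}\in(0,2),\tag{1}$$

with $K\in\mathbb N$ and periodic boundary conditions on $[-L,L]$. The dispersion coefficient, the nonlinearity coefficient and the initial amplitude have been scaled to one. The problem is globally well posed in $H^1$ [4].

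Diamantidis, Horikis and Karachalios [1] simulated (1) and made three main observations:

1. The first events are $K$ waveforms close to the Peregrine rogue wave (PRW).
2. Each one heads a triangular lattice of further events, resembling the semiclassical pattern of Bertola and Tovbis [5].
3. The phenomenon requires $\Gamma$ above, and $\gamma$ below, certain thresholds.

These findings are numerical. The theorems of [1] concern long-time behavior, and we do not use them.

The closest analytical work treats the unforced equation. Grinevich and Santini [6] obtained leading-order breather formulas for the integrable problem, including the first event caused by a single sideband. Chin, Ashour and Belić [7] explained that higher harmonics are enslaved to the first one. The later splitting of the peaks is known as higher-order MI [8]. Small loss with one unstable mode was treated perturbatively in [9]. Segur et al. [10] showed that damping makes the total amplification finite, so that sufficiently small perturbations stay small. Proximity estimates [11] compare non-integrable and integrable flows, but the integrable flow from the datum in (1) has no events at all.

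We prove asymptotic versions of all three observations. Theorem II.1 gives the sharp nonlinear threshold and the first event. Theorem II.2 identifies the entire lattice, on a time window containing any prescribed number of events. To our knowledge, neither result was available for (1), and the function that locates the lattice has not previously been connected with MI.

Several ideas are borrowed. High-order expansions of an instability go back to Grenier [12], and a power series construction of the breather appears in [13]. The passage from a simple zero of a tau function to a PRW is familiar from rational rogue wave patterns [14]. Our entire function belongs to the family of KdV tau functions that generate spin Hurwitz numbers [15].

Section II states the results. Section III proves the threshold theorem, Section IV treats the lattice, and Section V lists what remains open.

## II. Emergence of extreme events and spatiotemporal patterns

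Put $a(t)=e^{-\gamma t}$, $\theta=k(x+kt)$, and

$$u=\exp\Big(-ikx-\tfrac i2k^2t+i\int_0^ta^2\Big)V(\theta,t).$$

Then $|u|=|V|$, $V(\theta,0)=1$, and

$$iV_t+\tfrac{k^2}2V_{\theta\theta}+(|V|^2-a^2)V=-i\gamma V+\Gamma e^{i(\theta+\psi)},\qquad \psi=\big(\Omega-\tfrac{k^2}2\big)t-\int_0^ta^2.\tag{2}$$

By uniqueness, $V$ is $2\pi$-periodic in $\theta$. Each event in one period therefore occurs $K$ times in $[-L,L)$.

The MI growth rate of the $n$th harmonic on a background $a$ is

$$\sigma_n(a)=|n|k\,(a^2-n^2k^2/4)_+^{1/2}\le|n|\sigma_1(a).$$

We write $\sigma_n=\sigma_n(1)$, and $\phi_n=\arcsin(nk/2)$ when $nk<2$. We also set

$$\Lambda=\log\frac1\Gamma,\qquad\omega=\Omega-1-\frac{k^2}2,\qquad c_1=\frac{ie^{-i\phi_1}}{2k\sigma_1(\sigma_1-i\omega)}.$$

### A. The threshold and the first events

Define

$$S(a)=\int_a^1\sigma_1(b)\frac{db}b,\qquad S_c=S(k/2)=k\sqrt{1-\frac{k^2}4}-\frac{k^2}2\arccos\frac k2 .$$

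The Akhmediev profile is

$$\mathcal A_\phi(\theta,s)=\frac{\cosh(s-2i\phi)-\cos\phi\cos\theta}{\cosh s-\cos\phi\cos\theta}.$$

**Theorem II.1.** *Fix $k\in(0,2)$ and $\Omega\in\mathbb R$.*

*(i) For every $\delta>0$ there is $\gamma_0>0$ such that, if $0<\gamma\le\gamma_0$ and $\gamma\Lambda\ge S_c+\delta$, then*

$$\sup_{\theta,\ t\ge0}|V(\theta,t)-e^{-\gamma t}|\le e^{-\delta/(2\gamma)}.$$

*(ii) Let $\Gamma\to0$, $\gamma\ge0$ and $\gamma\Lambda\to S_0\in[0,S_c)$. Define $a_*\in(k/2,1]$ by $S(a_*)=S_0$. Put $\sigma_*=\sigma_1(a_*)$, $\phi_*=\arcsin(k/(2a_*))$ and $\theta_0=\pi-\arg c_1$, and define $T$ by*

$$\Gamma\exp\int_0^T\sigma_1(a(t))\,dt=2a_*^{-3}\sigma_1^{1/2}\sigma_*^{3/2}|\sigma_1-i\omega|.\tag{3}$$

*Then $|V-a|\le Ce^{-c(T-t)}$ for $0\le t\le T$. Moreover, in $C^2$ on compact sets of $(\theta,\tau)$,*

$$V(\theta,T+\tau)\to a_*e^{-2i\phi_*}\mathcal A_{\phi_*}(\theta-\theta_0,\sigma_*\tau).\tag{4}$$

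To count the peaks, note that

$$|\mathcal A_\phi|^2=1+4\sin^2\phi\,\frac{\cos\phi\cos\theta\cosh s-\cos^2\phi}{(\cosh s-\cos\phi\cos\theta)^2}.$$

Where this exceeds one, its derivative with respect to $\cos\theta$ is positive. On $\theta=0$, its derivative with respect to $\cosh s$ is negative. Its only critical point above level one is thus a nondegenerate maximum at the origin.

Hence the first event consists of exactly $K$ peaks. Up to $o(1)$, they occur at time $T$ and positions $x=(\theta_0+2\pi j)/k-kT$, and they have height $a_*+\sqrt{4a_*^2-k^2}$. Part (ii) shows that the constant $S_c$ in part (i) cannot be lowered.

### B. The lattice of Peregrine rogue waves

For a finite set $I$ of positive integers, write $\langle I\rangle=\sum_{n\in I}n$. For $\mu\ge0$, define the entire function

$$\Theta_\mu(Z)=\sum_I\ \prod_{n\in I}\frac{2^{n-1}e^{-\mu(n^3-n)/8}Z^n}{(n!)^2}\prod_{\substack{j,l\in I\\ j<l}}\Big(\frac{l-j}{l+j}\Big)^2.\tag{5}$$

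The empty set contributes 1. The PRW is

$$\mathcal P(y,\tau)=1-\frac{4(1+2i\tau)}{1+4y^2+4\tau^2}.$$

**Theorem II.2.** *Fix $\Omega\in\mathbb R$, $\mu>0$, $p>0$ and $R\ge1$. Suppose that the zeros $Z_j$ of $\Theta_\mu$ in $|Z|\le R$ are simple and do not lie on $|Z|=R$. Let*

$$k\to0,\qquad k^2\Lambda\to\mu,\qquad0\le\gamma\le\Gamma^p,$$

*and define $T_1$ by $|c_1|\Gamma e^{\sigma_1T_1}=1$. Then there are points $(\theta_j,t_j)$ with*

$$\exp\big(i(\theta_j+\arg c_1)+k(t_j-T_1)\big)\to Z_j$$

*such that*

$$V(\theta,t)=1+\sum_j\Big[\mathcal P\Big(\frac{\theta-\theta_j}k,\,t-t_j\Big)-1\Big]+o(1),\tag{6}$$

*uniformly in $\theta$ and in $0\le t\le T_1+k^{-1}\log R$. Here $\theta-\theta_j$ is reduced to $[-\pi,\pi]$.*

Each zero therefore produces $K$ Peregrine waves, and there are no other events in this time interval. The next result shows that the hypothesis is generic and describes the pattern.

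**Proposition II.3.** *(a) For every $\mu>0$, $\Theta_\mu$ has infinitely many zeros. For fixed $R$, those in $|Z|\le R$ are simple unless $\mu$ belongs to a discrete subset of $(0,\infty)$.*

*(b) Fix $N$. For large $\mu$, the $N(N+1)/2$ zeros of smallest modulus are simple and form $N$ rows. Row $n$ consists of $n$ zeros, asymptotic as $\mu\to\infty$ to the $n$ roots of*

$$b_nZ^n=-e^{\mu(n^3-n)/8},\qquad b_n=2^{n-1}\Big(\frac{(n-1)!}{(2n-1)!}\Big)^2.$$

Row $n$ thus contains $nK$ rogue waves. Odd rows have a peak on the axis through the first event, and even rows straddle that axis.

The theorems are asymptotic and do not cover the particular values $\gamma=0.01$, $\Gamma=0.1$, $\Omega=-2$ simulated in [1]. In particular, (3) is not accurate there. Two comparisons are nevertheless consistent:

- Those values give $\gamma\Lambda\approx0.023$. For $K=2$, $L=50$ we have $S_c\approx0.11$, and [1] reports the pattern. For $K=1$, $L=200$ we have $S_c\approx0.016$, and [1] reports its absence.
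- For $K=2$, $L=50$, inserting the reported time $22.5$ into $x=\theta_0/k-kT$ gives $22.3$, the reported position.

## III. Behavior of solutions on the two sides of the threshold

### A. Expansion in the forcing amplitude

We use the Banach algebra norm $\|w\|=\sum_n(1+|n|)^4|\hat w_n|$. A function has *degree at most $m$* if it contains only harmonics $|n|\le m$. The perturbation $w=V-a$ solves

$$w_t=(\mathcal L_a-\gamma)w+\mathcal N_a(w)-i\Gamma e^{i(\theta+\psi)},\qquad w(0)=0,\tag{7}$$

where

$$\mathcal L_aw=i\big[\tfrac{k^2}2w_{\theta\theta}+a^2(w+\bar w)\big],\qquad\mathcal N_a(w)=i\big[a(2|w|^2+w^2)+|w|^2w\big].$$

On the $n$th Fourier coefficients of $(\operatorname{Re}w,\operatorname{Im}w)$, the operator $\mathcal L_a$ acts by

$$\mathbf L_n(a)=\begin{pmatrix}0&n^2k^2/2\\2a^2-n^2k^2/2&0\end{pmatrix}.$$

Since $\mathbf L_n^2=n^2k^2(a^2-n^2k^2/4)\,\mathrm{Id}$, there is an absolute constant $C$ with

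$$\|e^{t\mathbf L_n(a)}\|\le C(1+t)e^{\sigma_n(a)t}\qquad(t\ge0,\ 0\le a\le1).\tag{8}$$

Expand $w=\sum_{m\ge1}\Gamma^mw_m$, with $w_m(0)=0$. The term $w_1$ solves the forced linear equation. For $m\ge2$, the source for $w_m$ consists of quadratic and cubic products of earlier terms, of total order $m$. By induction, $w_m$ has degree at most $m$. Wherever the series converges uniformly in norm, it satisfies Duhamel's formula and is the solution.

**Lemma III.1.** *Let $H\ge1$, $x_m\ge0$, and suppose that for all $m\ge1$*

$$x_m\le H^m+H\Big(\sum_{i+j=m}x_ix_j+\sum_{i+j+l=m}x_ix_jx_l\Big).\tag{9}$$

*Then $\sum x_mz^m\le2Hz$ for $0\le z\le1/(8H^2)$. In particular, $x_m\le(8H^2)^m$.*

*Proof:* If one partial sum is at most $2Hz$, the next is at most $Hz(\frac87+\frac12+\frac18)\le2Hz$. $\square$

**Lemma III.2.** *Fix $k$ and $\varepsilon>0$. For small $\gamma$, the propagator $U_n(t,s)$ of $\mathbf L_n(a(t))$ satisfies, uniformly in $n$ and $0\le s\le t$,*

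$$\|U_n(t,s)\|\le C_\varepsilon\exp\int_s^t(\sigma_n(a)+\varepsilon),\qquad\|U_n(t,s)\|\le\exp\int_s^ta^2.$$

*Proof:* The symmetric part of $\mathbf L_n(a)$ has norm $a^2$, which gives the second bound.

For the first, choose $\ell$ with $2C(1+\ell)\le e^{\varepsilon\ell/2}$, where $C$ is as in (8). On an interval of length at most $\ell$, the matrix varies by at most $4\gamma\ell$, and $\sigma_n(a)$ varies by $o(1)$ uniformly in $n$. For small $\gamma$, (8) and Gronwall's inequality bound the propagator on this interval by $2C(1+\ell)\exp\int(\sigma_n+\varepsilon/2)$. Multiply these bounds over consecutive intervals. $\square$

### B. Proof of Theorem II.1

*A. Suppression of the events.* Choose $\tau_1\ge1$ with $e^{-2\tau_1}\le\delta/4$. Let $\varepsilon(t)=\delta/(8\tau_1)$ for $t\le\tau_1/\gamma$, and $\varepsilon(t)=a(t)^2$ afterwards. Then

$$\tilde E(t):=\exp\int_0^t\big(\sigma_1(a)+\varepsilon\big)\le e^{(S_c+\delta/4)/\gamma}.$$

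By Lemma III.2 and $\sigma_n(a)\le|n|\sigma_1(a)$, the propagator of $\mathcal L_a-\gamma$ on functions of degree at most $m$ has norm at most

$$Ce^{-\gamma(t-s)}\big(\tilde E(t)/\tilde E(s)\big)^m.$$

Hence $x_m=\sup_{t\ge0}\|w_m\|/\tilde E^m$ satisfies (9) with $H=C/\gamma$. Since $\Gamma\tilde E\le e^{-3\delta/(4\gamma)}$, Lemma III.1 gives $\|w\|\le C\gamma^{-1}e^{-3\delta/(4\gamma)}$ for small $\gamma$. This proves (i).

*B. The linear stage.* In case (ii) we have $\gamma\to0$. Equation (3) gives $T\to\infty$ and $S(a(T))\to S_0$. Thus $a(T)\to a_*$, $\gamma T=O(1)$, and $\sigma_1(a)\ge c>0$ on $[0,T]$. Put $E(t)=\exp\int_0^t\sigma_1(a)$.

Let $P,Q$ be the coefficients of $e^{i\theta}$ in $\operatorname{Re}w_1$ and $\operatorname{Im}w_1$. Define

$$h=\frac{k^2}{2\sigma_1(a)},\qquad b=\frac{h'}{2h}=O(\gamma),\qquad\xi=P+hQ,\qquad\eta=P-hQ.$$

With $F_\pm=\frac12e^{i\psi}(-i\mp h)$, we have

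$$\xi'=(\sigma_1(a)-\gamma+b)\xi-b\eta+F_+,\qquad\eta'=(-\sigma_1(a)-\gamma+b)\eta-b\xi+F_-.$$

The integrating factor of the first equation is $D=Ea\,(\sigma_1/\sigma_1(a))^{1/2}$. For small $\gamma$ it is increasing and satisfies $D\ge e^{ct}$. With $\Xi=\sup_{[0,T]}|\xi|/D$, the two equations give

$$|\eta|\le C(1+\gamma\Xi D),\qquad\Big|\frac\xi D-\int_0^t\frac{F_+}D\Big|\le C\gamma+C\gamma^2T\,\Xi.$$

Since $\gamma^2T\to0$, we get $\Xi=O(1)$ and $\|w_1\|\le CE$. At $t=T+\tau$, with $\tau\le0$ fixed, we have $\eta/D\to0$. By dominated convergence,

$$\frac\xi D\to\frac{-i-\tan\phi_1}{2(\sigma_1-i\omega)}=-k^2c_1.$$

Equation (3) gives $\Gamma D(T+\tau)\to\cos\phi_*\,e^{\sigma_*\tau}/(a_*|c_1|)$. Therefore

$$\Gamma w_1(T+\tau)\to a_*(e^{-2i\phi_*}-1)(\zeta+\bar\zeta),\qquad\zeta=-\cos\phi_*\,e^{i(\theta-\theta_0)+\sigma_*\tau}.\tag{10}$$

*C. The nonlinear stage.* The ratio $\sigma_n(a)/n$ is nonincreasing in $n\ge1$, and $2\sigma_1(a)-\sigma_2(a)$ is bounded below on $[0,T]$. Hence there is $d>0$ such that

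$$m\sigma_1(a)-\sigma_n(a)\ge d\qquad(m\ge2,\ |n|\le m,\ 0\le t\le T).\tag{11}$$

This holds however many harmonics are unstable. For $m\ge2$, Lemma III.2 bounds the propagator on degree at most $m$ by $Ce^{-d(t-s)/2}(E(t)/E(s))^m$. Lemma III.1 then gives $\|w_m\|\le C^mE^m$. Since $\Gamma E(t)\le Ce^{-c(T-t)}$, the series converges geometrically for $t\le T+\tau_0$, where $\tau_0<0$ is fixed. On that interval, $\|w\|\le Ce^{-c(T-t)}$.

The same propagator bound permits dominated convergence in Duhamel's formula. By induction, $\Gamma^mw_m(T+\tau)$ converges for each $m$. For $m\ge2$, its limit is the integral over $s\in(-\infty,\tau)$ of $e^{(\tau-s)\mathcal L_{a_*}}$ applied to the source formed from the earlier limits.

The right side of (4) equals

$$a_*\frac{1+e^{-2i\phi_*}(\zeta+\bar\zeta)+e^{-4i\phi_*}|\zeta|^2\sec^2\phi_*}{1+\zeta+\bar\zeta+|\zeta|^2\sec^2\phi_*}.$$

It solves (2) with $a=a_*$ and $\gamma=\Gamma=0$ [2]. Its Taylor term of order $m$ in $e^{\sigma_*\tau}$ has degree at most $m$, and the first such term is (10). By (11), the higher terms satisfy the same integral recursion as our limits, so they coincide with them.

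Decreasing $\tau_0$ if necessary, we obtain (4) in norm for $\tau\le\tau_0$. Continuous dependence in the algebra extends it to every bounded interval of $\tau$, and equation (2) gives convergence of two time derivatives. $\square$

## IV. Asymptotic behavior in the regime of Peregrine rogue waves

In Subsections A–C, $k$ is small and constants depend only on $\Omega,\mu,p,R$. The plan is to match the solution to an exact multi-breather, with an error smaller than any subsequent amplification.

### A. The comparison solution

We use the following known solution [16]. Let $Mk<2$ and $c_1,\dots,c_M\in\mathbb C$. For $1\le n\le M$, put

$$\zeta_n=c_n\Gamma^ne^{in\theta+\sigma_nt},\qquad\zeta_{-n}=\bar\zeta_n,\qquad\phi_{-n}=\phi_n+\pi.$$

For $I\subset\{\pm1,\dots,\pm M\}$, put

$$A_{jl}=\frac{\sin^2\frac12(\phi_j-\phi_l)}{\sin^2\frac12(\phi_j+\phi_l)},\qquad A_I=\prod_{j<l,\ j,l\in I}A_{jl},$$

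$$f=\sum_IA_I\prod_{j\in I}\zeta_j,\qquad g=\sum_IA_I\prod_{j\in I}e^{-2i\phi_j}\zeta_j.$$

Then $f$ is real, and wherever $f\ne0$ the function $B=g/f$ solves (2) with $a=1$ and $\gamma=\Gamma=0$.

Take $M=\lfloor k^{-1/2}\rfloor$. Let $\mathcal F(\zeta)$ be the part of the sum $f$ with $I\subset\{1,\dots,M\}$. For positive $j,l$ we have $0\le A_{jl}\le1$ and

$$\log A_{j,-l}=\tfrac14jlk^2\big(1+O(k^2(j^2+l^2))\big).$$

For $I,J\subset\{1,\dots,M\}$, the bound $\langle I\rangle,\langle J\rangle\le1/k$ then gives

$$\prod_{j\in I,\,l\in J}A_{j,-l}=1+\tfrac{k^2}4\langle I\rangle\langle J\rangle+O\big(k^4e^{\langle I\rangle+\langle J\rangle}\big).\tag{12}$$

Expand $B=1+\sum\Gamma^mW_m$. The term $W_m$ has degree at most $m$ and depends only on the $c_j$ with $j\le m$. The parameter $c_m$ enters it only through

$$(e^{-2i\phi_m}-1)\big(c_me^{im\theta+\sigma_mt}+\text{c.c.}\big),$$

which is the general growing solution of the linearized equation in the harmonics $\pm m$.

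Set $\Delta_m=m\sigma_1-\sigma_m$. The ratio $\Delta_m/m$ is nondecreasing, and

$$\Delta_m=\frac{(m^3-m)k^3}{4(\cos\phi_1+\cos\phi_m)}\qquad(m\le M+1).\tag{13}$$

Let $\Delta=\frac12(\Delta_M+\Delta_{M+1})$. Then $\Delta\asymp k^{3/2}$, and $|\Delta-\Delta_m|\ge k^3/8$ for all $m$.

We now choose the $c_m$. Let $w_m^0$ denote $w_m$ for $\gamma=0$, and put $\rho_m=w_m^0-W_m$. We require

$$\rho_m=O(e^{(m\sigma_1-\Delta)t})\qquad(t\to\infty).\tag{14}$$

Suppose that (14) holds at lower orders. Then $\rho_m'-\mathcal L_1\rho_m$ obeys the bound in (14), because each of its products contains a lower $\rho_j$. For $m=1$ this source is just the forcing.

With one exception, every component of $\rho_m$ has linear growth rate at most $m\sigma_1-\Delta-k^3/8$, and we integrate it from $t=0$. The exception is the growing component in the harmonics $\pm m$, when $m\le M$. Its rate is at least $m\sigma_1-\Delta+k^3/8$, and we integrate it from $t=\infty$. This prescribes its initial value, and so fixes $c_m$ uniquely.

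Thus (14) holds for all $m$. For $m=1$, this choice gives the constant $c_1$ of Section II.

### B. The breather parameters

**Proposition IV.1.** *The numbers $d_m=c_m/c_1^m$ satisfy $|d_m|\le C^m(m!)^C$ for $m\le M$. For each fixed $m$,*

$$d_m\to\frac{2^{m-1}}{(m!)^2}\qquad(k\to0).$$

*Proof: A. A closed system.* Let $q_m$ and $r_m$ be the coefficients of $e^{im\theta}$ in $w_m^0$ and $\overline{w_m^0}$. Form the formal series $q=1+\sum q_mz^m$ and $r=1+\sum r_mz^m$. Top harmonics multiply, so with $\mathcal D=z\partial_z$,

$$iq_t-\tfrac{k^2}2\mathcal D^2q+(qr-1)q=ze^{i\omega t},\qquad-ir_t-\tfrac{k^2}2\mathcal D^2r+(qr-1)r=0.$$

Substitute $Z=c_1z$, $s=kt$, $q=e^{k^2\alpha+ik\beta}$ and $r=e^{k^2\alpha-ik\beta}$. Put $\varpi=\omega/k$ and $\chi=1/(2ik^3c_1)$, so that $|\chi|\le|1+i\varpi|$. The system becomes

$$\alpha_s=\tfrac12\mathcal D^2\beta+k^2\mathcal D\alpha\,\mathcal D\beta+\chi e^{i\varpi s}Z/q,$$

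$$\beta_s=\frac{e^{2k^2\alpha}-1}{k^2}-\tfrac{k^2}2\mathcal D^2\alpha+\tfrac{k^2}2(\mathcal D\beta)^2-\tfrac{k^4}2(\mathcal D\alpha)^2-ik\chi e^{i\varpi s}Z/q.$$

The coefficients $Y_m=(\alpha_m,\beta_m)$ of $Z^m$ therefore satisfy $Y_m(0)=0$ and

$$Y_m'=\mathbf N_mY_m+k^2G_m(Y)+\chi e^{i\varpi s}\mathbf h_m,\qquad\mathbf N_m=\begin{pmatrix}0&m^2/2\\2-m^2k^2/2&0\end{pmatrix}.\tag{15}$$

Here $G_m$ is a sum of products of at least two earlier coefficients, and $\mathbf h_m=(1,-ik)\,[Z^{m-1}]q^{-1}$.

For $m\le M$, the eigenvalues of $\mathbf N_m$ are $\pm\sigma_m/k$, with $m-\frac14\le\sigma_m/k\le m$. The growing coordinate is

$$\ell_m(\alpha,\beta)=\alpha+\frac{m\beta}{2\cos\phi_m}.$$

The corresponding coefficients $Y_m^B$ of $B$ satisfy (15) with $\chi=0$, and they are explicit. Write $\log\mathcal F(\zeta)=\sum_\lambda e_\lambda\zeta^\lambda$, where $\lambda$ runs over partitions and $\zeta^\lambda=\prod\zeta_{\lambda_i}$. Note that $e_{(m)}=1$. The top-harmonic parts of $B$ and $\bar B$ are $\mathcal F(e^{\mp2i\phi_j}\zeta_j)/\mathcal F(\zeta)$. With $\Phi_\lambda=\sum\phi_{\lambda_i}$ and $\sigma_\lambda=\sum\sigma_{\lambda_i}$, this gives

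$$Y_m^B=-\sum_{|\lambda|=m}e_\lambda d^\lambda e^{\sigma_\lambda s/k}\Big(\frac{2\sin^2\Phi_\lambda}{k^2},\ \frac{\sin2\Phi_\lambda}k\Big).\tag{16}$$

The functional $\ell_m$ takes the value $m^2(1+O(m^2k^2))$ on each vector in parentheses.

*B. Uniform bounds.* Put $U_m=k^2\alpha_m+ik\beta_m$. Let $x_m\ge1$ be the least number such that $|d_m|\le x_m$ and, for all $s\ge0$,

$$|Y_m|+|Y_m^B|\le x_me^{ms},\qquad|Y_m-Y_m^B|\le x_me^{(m-1/2)s},\qquad|U_m'|\le kx_me^{ms}.$$

We bound $x_m$ inductively. For $m\ge2$ and a large absolute constant $C_0$, set

$$\nu_m=\sum_{l\ge2}C_0^l\sum_{m_1+\dots+m_l=m}x_{m_1}\cdots x_{m_l}.$$

Write $\lesssim$ for an inequality up to a factor $Cm^C$. Since $q^{-1}=\exp(-\sum U_jZ^j)$ and $|U_j|\le2kx_je^{js}$, we have

$$|G_m(Y)-G_m(Y^B)|\lesssim\nu_me^{(m-1/2)s},\qquad|\mathbf h_m|+|\mathbf h_m'|\lesssim k\nu_me^{(m-1)s}.$$

The factor $\chi$ may be large, so we remove it by a change of unknown. Put

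$$\tilde\chi=\frac{\chi}{1+i\varpi},\qquad X_m=Y_m-Y_m^B-\tilde\chi e^{i\varpi s}\mathbf h_m.$$

Then $|\tilde\chi|\le1$, and

$$X_m'-\mathbf N_mX_m=k^2\big(G_m(Y)-G_m(Y^B)\big)+\tilde\chi e^{i\varpi s}(\mathbf h_m-\mathbf h_m'+\mathbf N_m\mathbf h_m).$$

The right side is $\lesssim k\nu_me^{(m-1/2)s}$.

The change from $(q,r)$ to $(\alpha,\beta)$ is polynomial at each order, so (14) implies $X_m=o(e^{\sigma_ms/k})$. Integrating the growing coordinate from infinity gives $|\ell_m(X_m)|\lesssim k\nu_me^{(m-1/2)s}$. At $s=0$, where $Y_m=0$, formula (16) turns this into

$$\Big|\sum_{|\lambda|=m}e_\lambda d^\lambda\big(1+O(m^2k^2)\big)\Big|\lesssim k\nu_m.\tag{17}$$

Since $A_{jl}\le1$ for positive indices, $\log\mathcal F(\zeta)$ is majorized coefficientwise by $-\log(2-e^{\sum\zeta_j})$. The terms with $\lambda\ne(m)$ in (17) therefore have total absolute value $\lesssim\nu_m$. It follows that $|d_m|\lesssim\nu_m$, and then $|Y_m^B|\lesssim\nu_me^{ms}$ by (16).

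Integrating the decaying coordinate of $X_m$ from zero now gives $|Y_m-Y_m^B|\lesssim\nu_me^{(m-1/2)s}$. Finally, the forcing contributes $2k^2\chi e^{i\varpi s}[Z^{m-1}]q^{-1}$ to $U_m'$, and $k^2|\chi|\le Ck$. So (15) gives $|U_m'|\lesssim k\nu_me^{ms}$.

We have shown that $x_m\le Cm^C\nu_m$. For $m=1$, we have $d_1=1$, $G_1=0$ and $\mathbf h_1=(1,-ik)$. The source for $X_1$ is $O(1)$, and the same two integrations give $x_1\le C$.

Since $m_1!\cdots m_l!\le(m-1)!$ for $l\ge2$, dividing $x_m$ by $(m!)^C$ removes the factor $m^C$ from the recursion. Let $\Sigma(z)$ be a partial sum of the resulting generating series. The next partial sum is at most

$$Cz+\frac{C(C_0\Sigma)^2}{1-C_0\Sigma}.$$

As in Lemma III.1, these sums stay bounded for a fixed small $z>0$. Hence $x_m\le C^m(m!)^C$.

*C. The limit.* For fixed $m\ge2$, (17) now reads $\sum_{|\lambda|=m}e_\lambda d^\lambda=O(k)$. Also $A_{jl}\to((l-j)/(l+j))^2$. By induction, the $d_m$ converge to the unique sequence, with first term 1, for which the limiting series $\mathcal F(d_jZ^j)$ equals $e^Z$.

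Schur's identity [17] states that

$$\sum_{\langle I\rangle=m}2^{m-\#I}\Bigg(\frac{m!}{\prod_{n\in I}n!}\prod_{j<l,\ j,l\in I}\frac{l-j}{l+j}\Bigg)^2=m!.$$

This says precisely that $\Theta_0(Z)=e^Z$. The limiting sequence is therefore $2^{m-1}/(m!)^2$. $\square$

### C. Proof of Theorem II.2

*A. Matching before the first event.* We have $T_1\sim\mu k^{-3}$ and $|c_1|\le Ck^{-3}$. Proposition IV.1 and $m!\le M^m$ give $|c_m|\le k^{-Cm}$. Using (12) and expanding $1/f$ geometrically, we obtain

$$\|W_m(t)\|\le k^{-Cm}e^{m\sigma_1t}\qquad(m\ge1,\ t\ge0).$$

We next make (14) quantitative. Each integration in its proof costs at most $k^{-C}$, uniformly in $m$. Indeed, the gaps are at least $k^3/8$, the spectral projections used have norm $O(1/k)$, and (8) is uniform. The initial values are $\rho_m(0)=-W_m(0)$. Hence

$$x_m=\sup_{t\ge0}e^{-m\sigma_1t}\|W_m\|+\sup_{t\ge0}e^{-(m\sigma_1-\Delta)t}\|\rho_m\|$$

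satisfies (9) with $H=k^{-C}$. Lemma III.1 gives $x_m\le k^{-Cm}$.

If $\gamma>0$, put

$$y_m=\gamma^{-1}\sup_{[0,T_1]}e^{-m\sigma_1t}\|w_m-w_m^0\|.$$

On $[0,T_1]$, the quantities $|a-1|$ and $|\psi-\omega t|$ are at most $\gamma k^{-C}$, and so is the operator norm of $\mathcal L_a-\gamma-\mathcal L_1$. By (8), Duhamel's formula for $\mathcal L_1$ with weight $e^{m\sigma_1t}$ costs at most $C(1+T_1)^2\le k^{-C}$. It bounds $y_m$ by $k^{-C}$ times the sum of $x_m$, $\gamma y_m$, and the quadratic and cubic products of the earlier $x_j+y_j$. For $m=1$ there is an additional term $k^{-C}$ from the forcing.

Since $\gamma k^{-C}\to0$, the term $\gamma y_m$ can be absorbed. Thus $x_m+y_m$ also satisfies (9) with $H=k^{-C}$. For some $C_1\ge3$, and all $m\ge1$ and $0\le t\le T_1$, we conclude that

$$\|W_m\|\le k^{-C_1m}e^{m\sigma_1t},\qquad\|w_m-W_m\|\le k^{-C_1m}e^{m\sigma_1t}(e^{-\Delta t}+\gamma).$$

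Define $t_0$ by $k^{-C_1}\Gamma e^{\sigma_1t_0}=k$. Then $0<T_1-t_0\asymp k^{-1}\log(1/k)$. Summing the series gives $V=1+O(k)$ on $[0,t_0]$. Since $\Delta t_0\asymp k^{-3/2}$ and $\gamma\le e^{-c/k^2}$, it also gives

$$\|V(t_0)-B(t_0)\|\le\exp(-ck^{-3/2}).\tag{18}$$

*B. The shape of $B$.* Now put $s=k(t-T_1)$ and $\theta'=\theta+\arg c_1$. Then

$$\zeta_n=d_ne^{-\Delta_nT_1}e^{in\theta'+\sigma_ns/k}.$$

By (13), $\Delta_nT_1\to\mu(n^3-n)/8$ for each $n$, and $\Delta_nT_1\ge\mu(n^3-n)/16$ for all $n\le M$. Proposition IV.1 yields

$$|\zeta_n|\le Ce^{-cn^3}\min(1,e^{s/2})\qquad(s\le\log R+1).$$

All sums below therefore converge uniformly, even with extra weights $e^{C\langle I\rangle}$. In particular,

$$F:=\mathcal F(\zeta)\to\Theta_\mu(e^{i\theta'+s})$$

uniformly on this region, together with derivatives in $(\theta,s)$.

By the inverse function theorem, $F$ has exactly one zero $(\theta_j,t_j)$ near each point corresponding to a $Z_j$. At these zeros, $|F_\theta|\ge c$ and $F_s=-iF_\theta+o(1)$. On $s\le\log R$, $|F|$ is at least $c$ times the smaller of 1 and the $(\theta,s)$-distance to these zeros.

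Write each subset in the sums $f$ and $g$ as $I\cup(-J)$, with $I,J$ positive. The additional phase factor in $g$ is

$$1-ik(\langle I\rangle+\langle J\rangle)-\tfrac{k^2}2(\langle I\rangle+\langle J\rangle)^2+O\big(k^3e^{\langle I\rangle+\langle J\rangle}\big).$$

Combining this with (12), we find

$$f=|F|^2+\tfrac{k^2}4|F_\theta|^2+O(k^4),$$

$$g-f=k(F\bar F_\theta-\bar FF_\theta)-k^2|F_\theta|^2+O(k^2|F|+k^3).\tag{19}$$

The same sums, differentiated, give $|f_\theta|+|g_\theta|\le C(|F|+k)$. Consequently, on $s\le\log R$,

$$f\ge c(|F|^2+k^2),\qquad|B-1|\le\frac{Ck}{|F|+k},\qquad|B|+k|B_\theta|\le C.\tag{20}$$

Let $\theta=\theta_j+ky$ and $t=t_j+\tau$, with $y,\tau$ bounded. Then $F=kF_\theta(y-i\tau)+o(k)$, and (19) gives

$$B\to1-\frac{1+2i\tau}{y^2+\tau^2+\frac14}=\mathcal P(y,\tau).$$

At $(y,\tau)$-distance at least $\varrho$ from all the zeros, (20) gives $B-1=O(\varrho^{-1}+k)$. The terms $\mathcal P-1$ in (6) are $O(\varrho^{-1})$ there. Hence (6) holds with $B$ in place of $V$.

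*C. Passage through the events.* Use the variable $y=\theta/k$, on a circle of length $2\pi/k$. The embedding $H^1\subset L^\infty$ is uniform in $k$, and (20) bounds $B$ and $B_y$ uniformly. By (2),

$$iV_t+\tfrac12V_{yy}+(|V|^2-1)V=(a^2-1-i\gamma)V+\Gamma e^{i(\theta+\psi)}.$$

Let $\mathcal E(t)=\|V-B\|_{H^1}$. The free Schrödinger group is unitary on $H^1$. As long as $\mathcal E\le1$, we therefore have

$$\mathcal E(t)\le\mathcal E(t_0)+C\int_{t_0}^t\big(\mathcal E+k^{-C}(\gamma+\Gamma)\big).$$

The interval $[t_0,T_1+k^{-1}\log R]$ has length $O(k^{-1}\log(1/k))$. By (18) and Gronwall's inequality,

$$\mathcal E\le\exp\big(-ck^{-3/2}+Ck^{-1}\log(1/k)\big)\to0$$

throughout it, which also closes the bootstrap. For $t\le t_0$, both sides of (6) tend uniformly to 1. $\square$

### D. Proof of Proposition II.3

*(a)* If $\langle I\rangle=m$, then $\#I\le\sqrt{2m}$, so $\sum_{n\in I}n^3\ge m^2/2$. By Schur's identity, the coefficient of $Z^m$ in $\Theta_\mu$ is positive and at most $e^{-\mu(m^2/2-m)/8}/m!$. Thus $\Theta_\mu$ is transcendental of order zero, and it has infinitely many zeros.

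The series is jointly holomorphic for $\operatorname{Re}\mu>0$. Put $\mu=8\tau$ and $Z=e^{X-\tau}$. Each factor in (5) is then a constant times $e^{nX-n^3\tau}$, so the truncations of (5) are Hirota's KdV soliton sums [18]. Passing to the limit, $v=2\partial_X^2\log\Theta$ solves

$$v_\tau+6vv_X+v_{XXX}=0.$$

We apply the classical pole balance [19]. The multiple zeros form an analytic set in $(\mu,Z)$. If this set were not discrete, it would contain a curve. Such a curve cannot have $\mu$ constant, since $\Theta_\mu(0)=1$. Near a generic point of it, $\Theta$ would equal $(X-X_0(\tau))^j$ times a nonvanishing function, with $j\ge2$. The terms of order $(X-X_0)^{-5}$ in the KdV equation give $48j-48j^2=0$, a contradiction. So the set is discrete, and the claim follows by compactness of $|Z|\le R$.

*(b)* Fix $n$ and put $Z=e^{\mu(n^2-1)/8}\tilde Z$. The factor with index $j$ in (5) now carries the weight $e^{\mu j(n^2-j^2)/8}$. As $\mu\to\infty$, the dominant sets are $\{1,\dots,n-1\}$ and $\{1,\dots,n\}$. After division by a positive constant, $\Theta_\mu$ converges locally uniformly to

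$$\tilde Z^{n(n-1)/2}(1+b_n\tilde Z^n),\qquad b_n=\frac{2^{n-1}}{(n!)^2}\prod_{j<n}\Big(\frac{n-j}{n+j}\Big)^2.$$

This is the stated value of $b_n$. Hurwitz's theorem gives $n$ simple zeros near the roots of $1+b_n\tilde Z^n$, and $n(n-1)/2$ zeros near the origin. By induction on $n$, the latter are exactly the earlier rows. $\square$

## V. Conclusions

For weak damping and forcing, the plane wave in (1) produces its first extreme event when $\gamma\log(1/\Gamma)$ is below $S_c$, and produces none when it is above. The first event is an Akhmediev breather with $K$ peaks and explicit parameters. In the long-wave scaling $k^2\log(1/\Gamma)\to\mu$, the events are Peregrine waves at the zeros of $\Theta_\mu$. The limiting pattern does not depend on the driving frequency, apart from a translation.

We have not treated the borderline case $\gamma\log(1/\Gamma)\to S_c$, multiple zeros of $\Theta_\mu$, or moderate forcing as simulated in [1]. We expect that, as $\mu\to0$, the first zeros of $\Theta_\mu$ approach, after rescaling, the tritronquée pole pattern of [5]. This would account for the caustics seen in [1], but it is not proved here.

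## References

1. S. Diamantidis, T. P. Horikis and N. I. Karachalios, *Exciting extreme events in the damped and AC-driven NLS equation through plane wave initial conditions*, arXiv:2010.13174.
2. N. Akhmediev and V. Korneev, Theor. Math. Phys. **69**, 1089 (1986).
3. D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983).
4. J.-M. Ghidaglia, Ann. Inst. H. Poincaré Anal. Non Linéaire **5**, 365 (1988).
5. M. Bertola and A. Tovbis, Comm. Pure Appl. Math. **66**, 678 (2013).
6. P. G. Grinevich and P. M. Santini, arXiv:1707.05659 and arXiv:1810.09247.
7. S. A. Chin, O. A. Ashour and M. R. Belić, arXiv:1510.08586.
8. M. Erkintalo et al., Phys. Rev. Lett. **107**, 253901 (2011).
9. F. Coppini, P. G. Grinevich and P. M. Santini, arXiv:1910.13176.
10. H. Segur et al., J. Fluid Mech. **539**, 229 (2005).
11. D. Hennig, N. I. Karachalios, D. Mantzavinos, J. Cuevas-Maraver and I. G. Stratis, arXiv:2307.16408.
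12. E. Grenier, Comm. Pure Appl. Math. **53**, 1067 (2000).
13. D. Andrade, arXiv:2611.19707.
14. B. Yang and J. Yang, arXiv:2309.01554.
15. A. Mironov, A. Morozov, S. Natanzon and A. Orlov, arXiv:2012.09847.
16. R. Hirota, in *Bäcklund Transformations*, Lecture Notes in Math. **515** (Springer, 1976); M. Tajiri and Y. Watanabe, Phys. Rev. E **57**, 3510 (1998).
17. I. Schur, J. Reine Angew. Math. **139**, 155 (1911); I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Section III.8.
18. R. Hirota, Phys. Rev. Lett. **27**, 1192 (1971).
19. H. Airault, H. P. McKean and J. Moser, Comm. Pure Appl. Math. **30**, 95 (1977).
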